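# Magnitude Series Correlations of Wavelet Cascades: Exact Exponent and Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnitude series, $|x_{i+1}-x_i|$, of random wavelet cascades, for which simulations have suggested that the correlation exponent is an increasing function of the multifractal spectrum width. We prove that the exponent is almost surely $1-(H_1-H_2)$, where $H_q$ are the generalized Hurst exponents of a single realization. It is not determined by the width, and for the log-normal and log-Poisson cascades it decreases with the width. We also prove a crossover law for weak multifractality, which accounts for the reported increase and for the apparent agreement of the two cascades.

---

Records from physiology, finance and turbulence often fluctuate on a wide range of time scales, in ways that 2-point correlations do not fully describe. Two further characteristics of such a series $x_i$ are in common use. One is the multifractal (MF) spectrum [1,2]. The other is the scaling exponent $\alpha$ of the magnitude series $m_i=|x_{i+1}-x_i|$, measured by detrended fluctuation analysis (DFA) [3,4].

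Heartbeat intervals, for example, have both a broad MF spectrum [5] and correlated magnitudes [4], as do financial returns [6]. Ashkenazy *et al.* [7] compared the two characteristics in simulated log-normal and log-Poisson wavelet cascades. In both models $\alpha$ rose from $1/2$ toward $1$ with the spectrum width $\Delta h$, close to the curve $1/(1+e^{-17\Delta h})$. They suggested a one-to-one relation involving the whole spectrum, while noting that counterexamples might exist. The increase has since been supported by other simulations [8] and has entered the review literature [9].

Here we derive the DFA fluctuation function of the magnitude series for these cascades. We find that the asymptotic exponent depends only on the first and second moments, and that its dependence on $\Delta h$ is opposite to the reported one. We then show that an exponent fitted over a limited range of scales does rise from $1/2$ to $1$, because a crossover moves through that range.

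A cascade is specified by a real random multiplier $W$. We assume that $\langle|W|^q\rangle$ is finite for every real $q$. The scaling exponents and the MF spectrum are

$$\tau(q)=-1-\log_2\langle|W|^q\rangle,\qquad D(h)=\inf_q\,[qh-\tau(q)]. \tag{1}$$

The spectrum is nonnegative between $h_{\min}=\sup_{s>0}\tau(s)/s$ and $h_{\max}=\inf_{s<0}\tau(s)/s$, and its width is $\Delta h=h_{\max}-h_{\min}$.

The cascade is *multifractal* if $|W|$ is not constant. Then $\tau$ is strictly concave, and for $s>0$ the ratio $\tau(s)/s$ increases strictly up to a critical order $q_c\in(0,\infty]$ and decreases beyond it. For $q>0$ we define

$$\gamma_q=\max_{0<s\le q}\frac{\tau(s)}{s},\qquad H_q=\gamma_q+\frac1q . \tag{2}$$

The function $\tau_*(q)=q\gamma_q$ equals $\tau(q)$ up to $q_c$ and then follows the tangent $qh_{\min}$. It is the scaling function seen in a single realization [10]. The generalized Hurst exponent $H_q$ is the slope of the chord of $\tau_*$ over $[0,q]$, so it decreases strictly with $q$.

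The series has $N=2^J$ points and is built as in Ref. [11]. A vertex $u$ at level $j$ of a binary tree has *height* $r=J-j$. It represents a dyadic block $I_u$ of $2^r$ sites that starts at $i_u$. The root has coefficient $1$, and every other coefficient $d_u$ is that of its parent times an independent copy of $W$. The same infinite tree serves for all $J$. The inverse discrete wavelet transform gives

$$x_i=\sum_{u:\,r\ge1}d_u\,\psi_r(i-i_u),\qquad \psi_r(i)=\int\psi(2^{-r}t)\,\phi(t-i)\,dt, \tag{3}$$

periodized modulo $N$. Here $\phi$ and $\psi$ are a compactly supported orthonormal scaling function and wavelet, and $\psi$ is Lipschitz. This includes all Daubechies filters with six or more taps [12], in particular the 10-tap filter of Ref. [7].

DFA of order $p\ge1$ divides the series into $\lfloor N/n\rfloor$ consecutive windows of $n$ sites. In each window $w$, a polynomial of degree $p$ is fitted to the cumulative sum $Y$ of the magnitudes, leaving a root mean square residual $f_w$. The fluctuation function $F_q(n)$ is the $q$th root of the average of $f_w^q$ [2]. Ordinary DFA uses $F=F_2$.

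**Theorem 1.** *Consider an MF cascade with $H_1<1$, and let $q>1$. If $J\to\infty$ and $\ln n/\ln N\to\theta\in(0,1)$, then almost surely*

$$F_q(n)=N^{-H_q+o(1)}\,n^{\alpha_q},\qquad \alpha_q=1-(H_1-H_q). \tag{4}$$

Thus the slope of $\ln F$ against $\ln n$, between any two scales $N^{\theta_1}$ and $N^{\theta_2}$, converges to

$$\alpha=1-(H_1-H_2)=\tfrac12+\gamma_2-\gamma_1 . \tag{5}$$

The limit does not depend on the wavelet, on the DFA order, on the signs of $W$, or on the negative moments.

We first apply Eq. (5) to the log-normal cascade of Ref. [7]. There $\ln|W|$ has mean $-(\ln2)/4$ and variance $\sigma^2$, so that $\Delta h^2=8\sigma^2/\ln2$. Since $\tau(s)/s=\frac14-\Delta h^2s/16-1/s$, we have $q_c=4/\Delta h$ and

$$\alpha=\begin{cases}1-\Delta h^2/16, & 0<\Delta h\le2,\\ \frac12+(1-\Delta h/4)^2, & 2\le\Delta h\le4,\\ \frac12, & \Delta h\ge4.\end{cases} \tag{6}$$

Next we take the log-Poisson cascade, for which $\tau(q)=-\delta^q+q\delta^4/4$ with $0<\delta<1$. Here $\Delta h=-e\ln\delta$ and $q_c=\infty$, and

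$$\alpha=1-\tfrac12(1-\delta)^2=1-\tfrac12\left(1-e^{-\Delta h/e}\right)^2 . \tag{7}$$

The curves (6) and (7) are different, and both start at $1$ and fall to $1/2$. Other multipliers show how little the width determines.

**Corollary.** *Under the assumptions of Theorem 1,*

$$\max\left(\tfrac12,\;1-\tfrac12\Delta h\right)\le\alpha<1. \tag{8}$$

*For every prescribed $\Delta h>0$ there are cascades with $\alpha$ arbitrarily close to $1$. For every prescribed $\Delta h\ge1$, all values of $\alpha$ in $(1/2,1)$ occur.*

To understand the simulations we turn to weak multifractality. We write

$$W=\pm2^{-H_1}V,\qquad V>0,\qquad \langle V\rangle=1,\qquad v={\rm Var}\,V,$$

where the sign is fair and independent of $V$. Let $\Pi$ be the orthogonal projection of $L^2[0,1]$ onto polynomials of degree at most $p$. For an interval $I$ let $\Lambda_I(t)=|I\cap[0,t]|$. We define two positive constants [13],

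$$a_p=\int_0^1\|(1-\Pi)1_{[s,1]}\|^2\,ds,\qquad b_p=\sum_{I\ {\rm dyadic}}\|(1-\Pi)\Lambda_I\|^2 . \tag{9}$$

For second order DFA, $a_2=3/70$ and $b_2\approx0.01227$.

**Theorem 2.** *Let the law of $W$ depend on $J$ in such a way that $H_1\to H\in(0,1/2)$, $vJ\to0$, and $\langle(V-1)^4\rangle\le Cv^2$. Let $n$ be a power of $2$, with $n\to\infty$ and $N/n\to\infty$. Then, in probability,*

$$N^{2H_1}F^2(n)=a_p\Sigma^2\,n+b_p\bar m^2\,v\,n^2+o(n+vn^2). \tag{10}$$

*The constants $\bar m>0$ and $\Sigma\ge0$ depend only on $H$ and the wavelet. For Daubechies filters with six or more taps and $H\le1/4$, we have $\Sigma>0$.*

Both models of Ref. [7] have $H=1/4$ in this limit. For $v=0$, Eq. (10) gives the monofractal exponent $1/2$. For $v>0$ it gives a crossover at

$$n_\times=\frac{a_p\Sigma^2}{b_p\bar m^2\,v}. \tag{11}$$

The slope between two such scales $n_1<n_2$ of fixed ratio is therefore, up to an error that vanishes in probability,

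$$\alpha_{\rm fit}=\frac12+\frac{1}{2\ln(n_2/n_1)}\,\ln\frac{1+n_2/n_\times}{1+n_1/n_\times}. \tag{12}$$

This increases strictly with $v$, from $1/2$ to $1$. For small $v$ we have $1+v=2^{2(H_1-H_2)}$. The same difference $H_1-H_2$ thus fixes both the crossover scale and the asymptotic exponent.

Equation (12) explains why the two models seemed to fall on one curve. For small widths,

$$v\simeq\frac{\ln2}{8}\,\Delta h^2\ \ \text{(log-normal)},\qquad v\simeq\frac{\ln2}{e^2}\,\Delta h^2\ \ \text{(log-Poisson)}. \tag{13}$$

The slope (12) is an average over $\ln n$ of $\frac12+\frac12n/(n+n_\times)$, whose derivative with respect to $\ln v$ is at most $1/8$. The same bound holds for a least squares slope, which is a weighted average of such slopes. At equal widths the two limiting curves therefore differ by at most

$$\tfrac18\ln(8/e^2)<0.01 . \tag{14}$$

The collapse results from the numerical coincidence $e^2\approx8$.

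The shape of Eq. (12) is also close to the published fit. Take $n_1=64$ and $n_2=4096$ as in Ref. [7], and fix the one constant in $n_\times\propto\Delta h^{-2}$ by matching the two formulas at $\alpha_{\rm fit}=3/4$. At $\Delta h=0.03,\ 0.1,\ 0.2$, Eq. (12) then gives $0.62,\ 0.83,\ 0.93$, and the fit gives $0.62,\ 0.85,\ 0.97$.

We now give the proofs. The letters $c$ and $C$ denote positive constants independent of $J$, and the *mass* of a sequence is the sum of its absolute values. We use two properties of Eq. (3).

(W1) The increments of a wavelet of height $r$ are at most $C2^{-r}$ in modulus, and they vanish at distances greater than $C2^r$ from its block. Their mass is thus at most $C$. This holds because $\psi$ is Lipschitz and has compact support.

(W2) A vertex of height one satisfies $|d_u|\le C\sum_{|i-i_u|\le C}m_i$. Indeed, orthogonality gives $2d_u=\sum_ix_i\psi_1(i-i_u)$, and we can sum by parts because $\sum_i\psi_1(i)=0$.

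Let $Z_k(u)$ be the sum of $|d_{u'}|$ over the descendants $u'$ that lie $k$ generations below $u$, and write $Z_k$ when $u$ is the root. We need two known results on cascades.

(K1) For each $q>0$, almost surely $\sum_{{\rm level}\ j}|d_u|^q=2^{-jq\gamma_q+o(j)}$ [14].

(K2) If $s>1$ and $\tau(s)>s\tau(1)$, then $\langle Z_k^s\rangle\le C2^{-ks\tau(1)}$ for all $k$ [15].

In the lemma and in the proof of Theorem 1, $\|\cdot\|_{\cal U}$ is the $\ell^q$ norm over a set $\cal U$ of vertices, and $\|\cdot\|_j$ is the norm over all of level $j$.

**Lemma.** *Let $q>1$ and $s=\min(q,q_c)$, and let $j+k\le J$.*

*(a) Let $\cal U$ be a deterministic set containing a fraction $\rho$ of level $j$. Almost surely,*

$$\|Z_k\|_{\cal U}\le\rho^{1/s}\,2^{-j\gamma_q-k\gamma_1+o(J)},$$

*uniformly over any $O(J)$ prescribed choices of $(j,k,{\cal U})$.*

*(b) For deterministic $j,k\ge cJ$, almost surely $\|Z_k\|_j\ge2^{-j\gamma_q-k\gamma_1-o(J)}$.*

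*Proof.* (a) Since $s\le q$ and $\tau(s)=s\gamma_q$,

$$\langle\|Z_k\|_{\cal U}^s\rangle\le\sum_{u\in\cal U}\langle Z_k(u)^s\rangle=\rho\,2^{-js\gamma_q}\langle Z_k^s\rangle .$$

If $s>1$, then $\gamma_1=\tau(1)<\tau(s)/s$, and (K2) gives $\langle Z_k^s\rangle\le C2^{-ks\gamma_1}$. If $s\le1$, then $s=q_c$ and $\tau(s)=s\gamma_1$, and the same bound follows from the subadditivity of the $s$th power. By Markov's inequality, the stated bound is exceeded by a factor $2^{\epsilon J}$ with probability at most $C2^{-s\epsilon J}$. The Borel–Cantelli lemma completes the argument.

(b) Fix $\epsilon>0$ and let $b=\lceil\sqrt J\,\rceil$. Follow the leftmost path below a vertex $u$ of level $j$, and consider the first $b$ subtrees that branch off to its right. In each subtree, sum the moduli of the coefficients at level $j+k$, relative to the root of that subtree. These sums are independent. By (K1) with $q=1$, for large $J$ each exceeds $2^{-k\gamma_1-\epsilon J}$ with probability at least $1/2$.

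The at most $2b$ multipliers leading to these subtrees all exceed $J^{-3}$ in modulus, except with probability $2bJ^{-3}\langle|W|^{-1}\rangle$. Hence

$$Z_k(u)\ge|d_u|\,J^{-3b}\,2^{-k\gamma_1-\epsilon J},$$

except on an event of probability $O(J^{-5/2})$ that is independent of the coefficients at level $j$. We condition on these coefficients and apply Markov's inequality. The exceptional vertices carry more than half of $\sum|d_u|^q$ with probability $O(J^{-5/2})$, which is summable. Since $J^{3b}=2^{o(J)}$, the claim follows from (K1). ∎

*Proof of Theorem 1.* Define $\ell$ by $2^{\ell-1}<n\le2^\ell$, and put $j=J-\ell$ and $\Omega=2^{-j\gamma_q-\ell\gamma_1}$. Let $M_w$ be the sum of $m_i$ over the window $w$. Write $\|f\|$ and $\|M\|$ for $\ell^q$ norms over the windows. There are of order $2^j$ windows, so Eq. (4) is equivalent to $\|f\|=\Omega\,2^{o(J)}$.

*Upper bound.* We estimate the contribution of each height to $M_w$, using (W1) and part (a) of the lemma.

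A height $r\le\ell$ contributes at most $C\sum Z_{\ell-r}(u)$, where the sum runs over the boundedly many level $j$ vertices near $w$. Each vertex occurs for boundedly many windows. The norm of this contribution is at most $\Omega\,2^{r\gamma_1+o(J)}$, and $\gamma_1=H_1-1<0$.

A height $\ell+k$ contributes at most $C2^{-k}\sum|d_u|$, over boundedly many vertices of level $j-k$. Each vertex occurs for $O(2^k)$ windows. The norm is at most

$$2^{-k+k/q}\,2^{-(j-k)\gamma_q+o(J)}=2^{-j\gamma_q-k(1-H_q)+o(J)}\le\Omega\,2^{o(J)},$$

because $H_q<H_1<1$. We sum over the $J$ heights. Measured from the start of the window, $Y$ lies between $0$ and $M_w$, so $f_w\le M_w$. Therefore

$$\|f\|\le\|M\|\le\Omega\,2^{o(J)} . \tag{15}$$

*Lower bound.* The idea is that a polynomial cannot follow $Y$ when much of the mass lies in short blocks. Fix $0<\epsilon<\min(\theta,1-\theta)$, and put $k=\lfloor\epsilon J\rfloor$ and $\eta=2^{-k}$. The blocks at level $j+k$ have length $L=\eta2^\ell$. For such a block let $\mu(u)=Z_{\ell-k-1}(u)$, the sum over its descendants of height one.

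Call $u$ *interior* if the five consecutive blocks centered on it lie in one window $w$. The polynomial $\tilde Y$ fitted in $w$ has root mean square at most $M_w$. By the equivalence of norms on polynomials of degree $p$, its slope in $w$ is at most $CM_w/n$. Each of the two outer blocks contains a point where $|Y-\tilde Y|\le f_w\sqrt{n/L}$. Because $Y$ is nondecreasing, its change between these two points bounds the mass of the three middle blocks. With (W2) this gives, for large $J$,

$$\mu(u)\le C\left(\eta^{-1/2}f_w+\eta M_w\right). \tag{16}$$

By part (b) of the lemma, $\|\mu\|_{j+k}\ge\Omega\,\eta^{\gamma_q-\gamma_1}2^{-o(J)}$. The vertices that are not interior form a deterministic fraction $O(\eta+n/N)=O(\eta)$ of the level. By part (a), their norm is smaller by a factor $\eta^{1/s}2^{o(J)}\to0$. The lower bound thus holds for the interior vertices alone.

A window contains at most $1/\eta$ interior vertices, and $\gamma_q-\gamma_1+1/q=\alpha_q$. Equations (15) and (16) now give

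$$\Omega\,\eta^{\alpha_q}\,2^{-o(J)}\le C\eta^{-1/2}\|f\|+\Omega\,\eta\,2^{o(J)} .$$

Since $\alpha_q<1$, the last term is negligible, and $\|f\|\ge\Omega\,\eta^{3/2}$ for large $J$. Letting $\epsilon\to0$ along a sequence proves the theorem. ∎

*Proof of the Corollary.* We have $\alpha\ge1/2$ because $\gamma_2\ge\gamma_1$, and $\alpha<1$ because $H_2<H_1$. The slopes of $\tau_*$ lie in $[h_{\min},h_{\max}]$. Its increments over $[0,1]$ and $[1,2]$ are $H_1$ and $2H_2-H_1$. Hence $2(H_1-H_2)\le\Delta h$, which completes Eq. (8).

Now let $|W|$ equal $2^\zeta$ with probability $\lambda$ and $1$ otherwise. Multiplying $W$ by a constant changes neither $\Delta h$ nor $\gamma_2-\gamma_1$, so the condition $H_1<1$ can be arranged afterward. The width is $\zeta$ times the length of the interval of $\nu\in[0,1]$ on which

$$\nu\log_2\frac\nu\lambda+(1-\nu)\log_2\frac{1-\nu}{1-\lambda}\le1 .$$

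We choose $\zeta(\lambda)>0$ to give the prescribed width. Then $\alpha$ is continuous in $\lambda$.

As $\lambda\to1$, we have $\tau(s)+\zeta s\to-1$ uniformly for $s>0$. Thus $\gamma_2-\gamma_1\to1/2$ and $\alpha\to1$.

As $\lambda\to0$, the interval becomes $[0,\nu_+]$ with $\nu_+\sim1/\log_2(1/\lambda)$, and $h_{\min}=-\Delta h$. For $0<s<1/\Delta h$ we get $\lambda2^{\zeta s}\to0$, and so $\tau(s)\to-1$. If $\Delta h\ge1$, this gives $\liminf\gamma_1\ge-\Delta h\ge\gamma_2$. Hence $\alpha\to1/2$, and continuity supplies all intermediate values. ∎

*Proof of Theorem 2.* Fix $\beta\in(H,1/2)$, and put $n=2^\ell$ and $B=\sqrt n+\sqrt v\,n$. For random quantities, $O(\cdot)$ and $o(\cdot)$ refer in this proof to the root mean square over realizations.

We multiply the series by $N^{H_1}$ and by an overall random sign. The coefficients become $\pm2^{H_1r}Q_u$ with independent fair signs, where $Q_u$ is the product of the $V$'s from the root to $u$. Note that $\langle Q_u\rangle=1$ and ${\rm Var}\,Q_u\le e^{vJ}-1\to0$.

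*(i) Edge effects.* Let $y_u$ be the increment sequence generated on the whole line by $u$ and its descendants, divided by $Q_u$. Let $S_u$ be its mass. At a given height, the $S_u$ are independent, identically distributed, and independent of the $Q$'s of that height.

Let $u$ have height $r$. By (W1), only boundedly many wavelets of each height $r'\le r$ cross an end of $I_u$, and each has mass $O(2^{\beta r'})$. Only boundedly many of each height $r'>r$ meet $I_u$, and each has mass $O(2^{\beta r'+r-r'})$ there. Summing over $r'$ gives two estimates:

- The mass of $y_u$ outside $I_u$ is $O(2^{\beta r})$.
- The mass on $I_u$ of all wavelets outside the subtree of $u$ is $O(2^{\beta r})$.

Hence, if $u'$ and $u''$ are the children of $u$,

$$\sum_{i\in I_u}m_i=Q_uS_u+O(2^{\beta r}),\qquad R_u\equiv S_u-V_{u'}S_{u'}-V_{u''}S_{u''}=O(2^{\beta r}). \tag{17}$$

*(ii) Decomposition of the cumulative sum.* Fix a height $r_0\ge1$. Consider the window belonging to a vertex $U$ of height $\ell$, and put $P_u=Q_u/Q_U$. Split the first $t$ sites of the window into maximal dyadic blocks, of which there is at most one per height. We apply Eq. (17) to each block and expand $S_u$ repeatedly down to height $r_0$. This gives

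$$Y(t)=Q_U\Big[\sum_{{\rm height}\ r_0}P_uS_u+\sum_{r=r_0+1}^{\ell}\ \sum_{{\rm height}\ r}P_uR_u\Big]+O(n^\beta). \tag{18}$$

The sums run over the blocks contained in the first $t$ sites. The last term is $o(B)$.

Each sum at a fixed height $r$, with $X=S$ or $X=R$, has $K=t2^{-r}+O(1)$ terms. We write it as

$$\sum P_uX_u=K\langle X\rangle+\sum P_u\,(X_u-\langle X\rangle)+\langle X\rangle\sum(P_u-1). \tag{19}$$

The terms of the middle sum are uncorrelated. If $P_u$ and $P_{u'}$ share exactly $k$ factors, their covariance is $(1+v)^k-1\le Cvk$. There are at most $2^{-k}(n2^{-r})^2$ such pairs, so $\sum(P_u-1)=O(\sqrt v\,n2^{-r})$.

The $R$ terms of Eq. (18) therefore equal a linear function of $t$ plus an error of size at most

$$C\sum_{r=r_0+1}^{\ell}2^{\beta r}\left(\sqrt{n2^{-r}}+\sqrt v\,n2^{-r}\right)\le C\,2^{-(1/2-\beta)r_0}B, \tag{20}$$

where $C$ does not depend on $r_0$.

*(iii) The main term.* Take $X=S$ at height $r_0$. In the middle sum of Eq. (19) we may replace $P_u$ by $1$, with error $o(\sqrt n)$. In the last sum we may replace $P_u-1$ by the sum of $V-1$ over its factors. The remainders have covariances $(1+v)^k-1-kv\le Cv^2k^2$, so the same count of pairs bounds this error by $O(vn)=o(B)$. Finally, $Q_U$ is independent of the bracket in Eq. (18) and tends to $1$ in mean square.

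Up to a linear function of $t$, which DFA removes, and an error $[C2^{-(1/2-\beta)r_0}+o(1)]B$, the sum $Y(t)$ thus equals

$$T(t)=\sum_{{\rm height}\ r_0}(S_u-\langle S\rangle)+\langle S\rangle\sum_{u'}(V_{u'}-1)\,K_{u'}(t). \tag{21}$$

Here $u'$ runs over the vertices below $U$ of height at least $r_0$. The number $K_{u'}(t)$ counts the blocks of height $r_0$ that lie both in $I_{u'}$ and in the first $t$ sites. Detrending is an orthogonal projection, so replacing $Y$ by $T$ changes $F$ by at most the size of the error.

All the summands in Eq. (21) are independent and centered, so their contributions to $\langle f_w^2\rangle$ add. The first sum consists of equally spaced steps. In the second, $K_{u'}(t)=2^{-r_0}n\Lambda_I(t/n)+O(1)$, where $I$ is $I_{u'}$ rescaled to the unit window. Vertices $k$ generations below $U$ contribute at most $C2^{-k}vn^2$, so we may pass to the limit term by term. For $T$ we obtain

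$$\langle f_w^2\rangle=a_p\,\frac{{\rm Var}\,S}{2^{r_0}}\,n+b_p\,\frac{\langle S\rangle^2}{4^{r_0}}\,vn^2+o(B^2). \tag{22}$$

At fixed $r_0$, independence and the fourth moment assumption give $\langle T(t)^4\rangle\le CB^4$. The functions $T$ of different windows are independent, and $N/n\to\infty$. By Chebyshev's inequality, the average of $f_w^2$ over the windows differs from Eq. (22) by $o(B^2)$ in probability.

*(iv) The constants.* At fixed $r_0$, the variable $S$ converges in mean square to $S^0_{r_0}$, its value for $V\equiv1$ and $H_1=H$. By Eq. (17), $S^0_r$ is the sum of two independent copies of $S^0_{r-1}$ and a term $O(2^{\beta r})$. Since $\beta<1/2$, the limits

$$\bar m=\lim_{r\to\infty}2^{-r}\langle S^0_r\rangle,\qquad \Sigma=\lim_{r\to\infty}2^{-r/2}\sqrt{{\rm Var}\,S^0_r} \tag{23}$$

exist. Property (W2) gives $\bar m>0$. Letting first $J\to\infty$ and then $r_0\to\infty$ proves Eq. (10).

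*(v) Positivity of $\Sigma$.* For $V\equiv1$ the estimates in (i) hold for every choice of signs. We construct two choices whose values of $S^0_r$ differ by at least $c2^r$ for large $r$. We measure amplitudes in units of $2^H$.

In the first choice all signs at height one are positive. The sum of $\psi_1(i-2k)$ over all integers $k$ is $\pm(-1)^i$, and it is orthogonal to every coarser wavelet. Testing the increments against $(-1)^i$ therefore gives

$$S^0_r\ge2\Big|\sum_i(-1)^ix_i\Big|=2\cdot2^r . \tag{24}$$

In the second choice the signs alternate along each height. The sequence $X_k(i)=\sum_a(-1)^a\psi_k(i-2^ka)$ has unit mean square and changes sign under a shift by $2^k$. The increments of different $X_k$, $k<r$, are therefore orthogonal over a block of length $2^r$. Their mean squares are $4[\xi]_k$, where $\xi=\sin^2(\omega/2)$ and $[\,\cdot\,]_k$ is the average over the power spectrum of $X_k$.

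The frequencies of $X_1$ are $\pm\pi/2$, so $[\xi]_1=1/2$ and $[\xi^2]_1=1/4$. The sequence $X_{k+1}$ is obtained from $X_k$ by upsampling and low-pass filtering. This divides the power at $\omega$ between $\omega'=\omega/2$ and $\omega'=\omega/2+\pi$. For the Daubechies filter with $2K$ taps, the proportions are [12]

$$\tfrac12\left[1+G(\xi)\cos\omega'\right],\qquad G(\xi)=\sum_{a<K}\binom{2a}{a}\Big(\frac\xi4\Big)^a\ge1+\frac\xi2 .$$

The new values $\xi'=(1-\cos\omega')/2$ have mean

$$\tfrac12\left[1-(1-\xi)G(\xi)\right]\le\xi/4+\xi^2/4,$$

and both satisfy $\xi'-\xi'^2=\xi/4$. It follows that

$$[\xi^2]_{k+1}\le\tfrac14[\xi^2]_k,\qquad [\xi]_{k+1}=\tfrac14[\xi]_k+[\xi^2]_{k+1}.$$

By induction, $[\xi]_k\le(k+1)4^{-k}$. With $\kappa=2^{2H-2}\le2^{-3/2}$, the mean square of the total increment is at most

$$\sum_{k\ge1}(k+1)\kappa^{k-1}=\frac{2-\kappa}{(1-\kappa)^2}<3.95 .$$

The Cauchy–Schwarz inequality and (i) give $S^0_r\le\sqrt{3.95}\cdot2^r+O(2^{\beta r})$. This is smaller than the bound (24) by at least $c2^r$.

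Now fix a large $r$. In a much taller tree, select a fixed fraction of the vertices of height $r$, spaced so that their sequences $y_u$ have disjoint supports. Condition on all signs outside their subtrees. The total mass is then a constant plus independent terms, one for each selected vertex.

By (i), each term equals $S_u$ plus a constant, up to $O(2^{\beta r})$. The two sign choices thus change it by at least $1$, and both have a fixed positive probability. Each term therefore has conditional variance bounded below by a positive constant. The variance of the total mass grows at least in proportion to the length of the tree's block, and so $\Sigma>0$. ∎

These results are consistent with earlier work on ensemble correlations. Power-law correlations of cascade measures are classical [16]. Correlation functions of absolute increments have been derived for the multifractal random walk [6] and for continuous wavelet cascades [17]. Inserting them into the usual relation between correlation and DFA exponents leads formally to Eq. (5) when $q_c>2$, so the form of that special case is not new. Related results concern power variations [18] and scattering moments [19]. Theorem 1 establishes the law for the DFA of a single realization with overlapping wavelets. It covers every $q>1$, including the regimes $q_c<q$ and $q_c\le1$, where ensemble moments give the wrong exponent.

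For linear Gaussian series, magnitude correlations were obtained analytically in Refs. [8,20], while the cascades of Ref. [8] were treated by simulation. The linearization in Eq. (21) is in the spirit of the small intermittency expansion of Ref. [21]. The additive form of Eq. (10) resembles the DFA superposition rule [22], although here both terms arise from the absolute value of a single signal. We know of no earlier derivation of Eq. (10) or of the collapse bound (14).

In applications, a magnitude exponent between $1/2$ and $1$ has two possible readings, even within this class of models. It may be an asymptotic exponent, and then a *smaller* value means a larger $H_1-H_2$ and implies $\Delta h\ge2(1-\alpha)$. It may instead be a crossover slope, and then a *larger* value means a larger $H_1-H_2$. The two cases differ in that a crossover slope increases when the fitting range is moved to larger scales. Neither reading determines $\Delta h$. Our theorems are asymptotic and give no error bound at a particular length such as $N=2^{16}$, and we have not evaluated the ratio $\Sigma/\bar m$ numerically. For weakly multifractal cascades they indicate that the quantity to estimate is the crossover scale $n_\times$, obtained by fitting $F^2(n)/n$ to a linear function of $n$.

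---

[1] J.F. Muzy, E. Bacry, and A. Arneodo, Int. J. Bifurcat. Chaos **4**, 245 (1994).

[2] J.W. Kantelhardt *et al.*, Physica A **316**, 87 (2002).

[3] C.-K. Peng *et al.*, Phys. Rev. E **49**, 1685 (1994).

[4] Y. Ashkenazy *et al.*, Phys. Rev. Lett. **86**, 1900 (2001).

[5] P.Ch. Ivanov *et al.*, Nature **399**, 461 (1999).

[6] J.F. Muzy, J. Delour, and E. Bacry, Eur. Phys. J. B **17**, 537 (2000); E. Bacry, J. Delour, and J.F. Muzy, Phys. Rev. E **64**, 026103 (2001).

[7] Y. Ashkenazy, S. Havlin, P.Ch. Ivanov, C.-K. Peng, V. Schulte-Frohlinde, and H.E. Stanley, cond-mat/0111396; see also Physica A **323**, 19 (2003).

[8] T. Kalisky, Y. Ashkenazy, and S. Havlin, Phys. Rev. E **72**, 011913 (2005).

[9] J.W. Kantelhardt, *Fractal and Multifractal Time Series*, arXiv:0804.0747, Sec. 5.5.

[10] G.M. Molchan, Commun. Math. Phys. **179**, 681 (1996); M. Ossiander and E.C. Waymire, Ann. Statist. **28**, 1533 (2000).

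[11] A. Arneodo, E. Bacry, and J.F. Muzy, J. Math. Phys. **39**, 4142 (1998).

[12] I. Daubechies, *Ten Lectures on Wavelets* (SIAM, Philadelphia, 1992), Chaps. 6 and 7. The proportions used in step (v) are the integrated form of the squared filter response $1-c_K\int_0^{\omega'}\sin^{2K-1}z\,dz$.

[13] Let $c_j$ be the sum of the squared residuals of the integrals of the normalized Haar functions of level $j\ge0$. Expanding in the Haar basis gives $a_p=\sum_jc_j$ and $b_p=\sum_j2^{-j}c_j$. For $p=2$, projection on the first three Legendre polynomials gives $c_j=z/12-3z^2/16+3z^4/8-69z^6/256$ with $z=2^{-j}$. Hence $a_2=3/70$ and $b_2=\frac19-\frac3{14}+\frac{12}{31}-\frac{69}{254}$.

[14] E. Buffet, A. Patrick, and J.V. Pulé, J. Phys. A **26**, 1823 (1993); B. Chauvin and A. Rouault, in *Classical and Modern Branching Processes* (Springer, New York, 1997), p. 41.

[15] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

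[16] M.E. Cates and J.M. Deutsch, Phys. Rev. A **35**, 4907 (1987).

[17] J.F. Muzy, Phys. Rev. E **99**, 042113 (2019).

[18] C. Ludeña, Ann. Appl. Probab. **18**, 1138 (2008).

[19] J. Bruna, S. Mallat, E. Bacry, and J.F. Muzy, Ann. Statist. **43**, 323 (2015).

[20] P. Bernaola-Galván *et al.*, Phys. Rev. E **96**, 032218 (2017).

[21] E. Bacry, A. Kozhemyak, and J.F. Muzy, Quant. Finance **13**, 795 (2013).

[22] K. Hu, P.Ch. Ivanov, Z. Chen, P. Carpena, and H.E. Stanley, Phys. Rev. E **64**, 011114 (2001).
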